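\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Segregated solutions in the energy space]{Segregated solutions for a critical Schr\"odinger system: a short proof in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Pistoia and Vaira on infinitely many segregated solutions of a cubic Schr\"odinger system in $\R^4$ with a radial potential. The construction takes place in $\mathcal D^{1,2}(\R^4)$. It needs neither weighted norms nor blow-up analysis, because the linearized operator has an explicit approximate inverse.
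\end{abstract}

\maketitle

\section{Introduction}

A Bose--Einstein condensate with $m\ge2$ species is described by a Gross--Pitaevskii system. If all the species feel the same potential and interact with the same strength $\beta\in\R$, its standing waves are given by the solutions of
\begin{equation}\label{sys}
-\Delta u_q+V(x)u_q=u_q^3+\beta u_q\sum_{p\ne q}u_p^2\quad\text{in }\R^n,\qquad q=1,\dots,m.
\end{equation}
The interaction is \emph{attractive} for $\beta>0$ and \emph{repulsive} for $\beta<0$. A solution is called \emph{segregated} when its components concentrate at different places.

In the subcritical dimensions $n=2,3$, segregated solutions with many peaks were found by Peng and Wang \cite{PW} and by Pistoia and Vaira \cite{PV}. We deal with the critical dimension $n=4$. Here the case $V=0$ was studied by Clapp and Pistoia \cite{CP} with variational methods, and by Chen, Medina and Pistoia \cite{CMP} with a Ljapunov--Schmidt reduction. For a single equation, solutions with arbitrarily many peaks are due to Chen, Wei and Yan \cite{CWY} and Peng, Wang and Yan \cite{PWY} if $n\ge5$, and to V\'etois and Wang \cite{VW} if $n=4$. For the system with a radial potential they were obtained by Chen, Pistoia and Vaira \cite{CPV}, whose theorem is the subject of this note. A later construction of Chen and Pistoia \cite{ChP} uses one peak per component, with $m$ large and $\beta$ small.

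Let $n=4$, let $V\in L^2(\R^4)\cap C^2(\R^4)$ be positive and radial, and suppose that
\begin{equation}\label{r0}
r\mapsto r^2V(r)\ \text{ has a non-degenerate critical point } r_0>0 .
\end{equation}
The solutions are modelled on the bubbles
\[
U_{\delta,\xi}(x)=\frac{\mathtt c\,\delta}{\delta^2+|x-\xi|^2},\qquad \mathtt c=2\sqrt2,\qquad U=U_{1,0},
\]
which solve $-\Delta u=u^3$. Identifying $\R^4$ with $\mathbb C^2$, we place them at the points
\begin{equation}\label{xi}
\xi_i^q=\frac{\rho}{\sqrt2}\,e^{\frac{2\pi\iota(i-1)}k}\Big(e^{-\frac{\pi\iota(q-1)}m},\,e^{\frac{\pi\iota(q-1)}m}\Big),\qquad i=1,\dots,k,\quad q=1,\dots,m .
\end{equation}
The eigenvalues of $-\Delta\psi=\lambda U^2\psi$ in $\mathcal D^{1,2}(\R^4)$ form the set
\[
\Lambda=\{j(j+1)/2:\ j\ge1\}=\{1,3,6,\dots\}.
\]

\begin{theorem}\label{main}
Let $\beta\in\R\setminus\Lambda$. For every sufficiently large even $k$, system \eqref{sys} has a non-radial solution $(u_1,\dots,u_m)\in[\mathcal D^{1,2}(\R^4)]^m$ such that
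\[
\Big\|u_q-\sum_{i=1}^kU_{\delta,\xi_i^q}\Big\|_{\mathcal D^{1,2}}\le Ck\delta,\qquad q=1,\dots,m,
\]
with $C$ independent of $k$. Here $\delta=e^{-d_kk^2}$, the points $\xi_i^q$ are given by \eqref{xi} with $\rho=\rho_k$, and
\[
d_k\to\frac1{6r_0^2V(r_0)},\qquad \rho_k\to r_0\qquad\text{as }k\to\infty .
\]
The peaks of $u_q$ lie on a circle $\Gamma_q$ of radius $\rho_k$ centred at the origin, and any two of these circles form a Hopf link.
\end{theorem}

This is \cite[Theorem 1.1]{CPV}, with an explicit constant. The condition $\beta\notin\Lambda$ is not printed in that statement, but it is assumed in its proof \cite[Propositions 2.5 and 2.6]{CPV}. The following complement shows that it cannot simply be deleted, and it determines the sign of the solutions.

\begin{proposition}\label{beta}
{\rm(i)} For $k$ large, the components of the solution in Theorem \ref{main} are positive if $\beta<1$ and change sign if $\beta>1$.

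{\rm(ii)} Let $\beta=1$, let $\rho_k\to r_0$, and let $d_k$ stay in a compact subset of $(0,\infty)$. Then \eqref{sys} has no sequence of solutions with $u_q-\sum_iU_{\delta,\xi_i^q}\to0$ in $\mathcal D^{1,2}(\R^4)$ for all $q$, as $k\to\infty$.
\end{proposition}

The remaining values $\beta=3,6,10,\dots$ are not covered by the proof in \cite{CPV}, and we make no claim about them.

\begin{remark}
The proof in \cite{CPV} uses weighted sup norms, and Sobolev spaces are regarded there as unsuitable because the number of bubbles is unbounded. Three observations allow us to stay in $\mathcal D^{1,2}$.
\begin{itemize}
\item The remainder has norm $\OO(k\delta)$, while the reduced equations have size $k^3\delta^2$. H\"older's inequality therefore disposes of every term containing the remainder.
\item The potential and the $mk$ bubbles give rise to operators whose pairwise products are exponentially small. An approximate inverse of the linearized operator is obtained by inverting them one at a time (Proposition \ref{linear}).
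\item Testing with the generator of dilations, smoothly cut off, gives the equation for the radius without any boundary integral (Proposition \ref{F1}).
\end{itemize}
Only the second point requires a new argument. It replaces the pointwise estimates and the blow-up analysis of \cite{CPV}. A pointwise bound on the remainder can be recovered afterwards (Remark \ref{pointwise}).
\end{remark}

\begin{remark}
Several ingredients are borrowed. The configuration \eqref{xi} and the passage to one non-local equation come from \cite{CMP,CPV}. Taking the number of bubbles as the parameter goes back to Wei and Yan \cite{WY}, and finding the radius from a local Pohozaev identity to \cite{PWY}. The closest precedent for an energy-norm reduction with many exponentially concentrated bubbles is the scalar construction \cite{VW}; see also \cite{CMP,ChP} for systems. Our linear argument adapts three classical devices: Schmidt's trick of adding the projection onto the kernel, the decoupling of distant potential wells (cf.\ \cite{KS}), and almost orthogonality in the sense of Cotlar and Stein. The positivity argument follows Pistoia and Tavares \cite{PT}.
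\end{remark}

\emph{Notation.} We set $H=\mathcal D^{1,2}(\R^4)$, with scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and norm $\|\cdot\|$. The norm of $L^p(\R^4)$ is $\|\cdot\|_p$. Both $A\lesssim B$ and $A=\OO(B)$ mean $|A|\le CB$, and $A=\OO^*(B)$ means $|A|\le Ck^NB$, with $C,N$ independent of $k$. We use freely the Sobolev inequalities $\|u\|_4\lesssim\|u\|$ and $\|(-\Delta)^{-1}h\|\lesssim\|h\|_{4/3}$.

\section{Proof of Theorem \ref{main}}

\subsection{The non-local equation and the ansatz}

By \eqref{r0} there is $\vartheta\in(0,r_0/4)$ such that $(r^2V)'$ vanishes in $J=[r_0-\vartheta,r_0+\vartheta]$ only at $r_0$, and has opposite signs at the endpoints. Fix $d_0,d_1$ with
\begin{equation}\label{d01}
0<d_0<\frac1{6\rho^2V(\rho)}<d_1\qquad\text{for all }\rho\in J .
\end{equation}
Throughout, $k$ is even and large, $(d,\rho)\in\Omega=[d_0,d_1]\times J$ and $\delta=e^{-dk^2}$. All estimates are uniform on $\Omega$. Note that $\OO^*(\delta^s)=o(\delta^t)$ whenever $s>t$.

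Let $\mathscr S(z_1,z_2)=(e^{\pi\iota/m}z_1,e^{-\pi\iota/m}z_2)$, and write $u_q=u\circ\mathscr S^{q-1}$ for any function $u$. If $u$ is even, then $u_q$ depends only on $q$ modulo $m$, since $\mathscr S^m=-I$. So $(u_1,\dots,u_m)$ solves \eqref{sys} as soon as $u$ is an even solution of
\begin{equation}\label{nlo}
-\Delta u+Vu=f(u),\qquad f(u):=u^3+\beta u\sum_{q=2}^mu_q^2 .
\end{equation}
Let $G$ be the group generated by
\[
z\mapsto e^{2\pi\iota/k}z,\qquad z\mapsto\bar z,\qquad (z_1,z_2)\mapsto(z_2,z_1),
\]
and let $X$ be the space of $G$-invariant functions in $H$. These functions are even, because $k$ is even. The first generator commutes with $\mathscr S$, and the other two conjugate $\mathscr S$ to $\mathscr S^{-1}$. Hence, for $u\in X$, the group $G$ permutes $u_2,\dots,u_m$, and $f(u)$ is $G$-invariant.

Put $\Xi_q=\{\xi_1^q,\dots,\xi_k^q\}=\mathscr S^{1-q}\Xi_1$ and $\Xi=\bigcup_q\Xi_q$. The group $G$ preserves $\Xi_1$ and $\Xi\setminus\Xi_1$. For $a\in\Xi$ write $U_a=U_{\delta,a}$, and set
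\[
W=\sum_{a\in\Xi_1}U_a,\qquad Q=3\sum_{a\in\Xi_1}U_a^2+\beta\sum_{a\in\Xi\setminus\Xi_1}U_a^2 .
\]
Then $W\in X$ and $W_q=\sum_{a\in\Xi_q}U_a$. For $u=W+\phi$ we have
\begin{equation}\label{len}
-\Delta u+Vu-f(u)=\mathcal L\phi-\mathcal E-\mathcal N(\phi),
\end{equation}
where
\[
\mathcal L=-\Delta+V-Q,\quad \mathcal E=f(W)-\sum_{a\in\Xi_1}U_a^3-VW,\quad \mathcal N(\phi)=f(W+\phi)-f(W)-Q\phi .
\]

\subsection{Preliminaries}

The set $\Xi_q$ is a regular polygon inscribed in the circle
\[
\Gamma_q=\{|z|=\rho,\ z_2=e^{2\pi\iota(q-1)/m}z_1\}.
\]
These circles are distinct fibres of the Hopf fibration of the sphere $|z|=\rho$, so any two of them form a Hopf link. In particular they are disjoint, and $|a-b|\ge3r_0/k$ for distinct $a,b\in\Xi$. Moreover,
\begin{equation}\label{sum}
\sum_{\substack{a,b\in\Xi_1\\a\ne b}}\frac1{|a-b|^2}=\frac k{4\rho^2}\sum_{j=1}^{k-1}\frac1{\sin^2(\pi j/k)}=\frac{k(k^2-1)}{12\rho^2}.
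\end{equation}
Direct computation gives, for $p>2$ and $r>0$,
\begin{equation}\label{norms}
\|U_a\|_p=C_p\,\delta^{\frac4p-1},\qquad \|U_a\|_{L^4(|x-a|>r)}\lesssim\frac\delta r,\qquad \int U_a^3=4\pi^2\mathtt c\,\delta .
\end{equation}
The functions
\[
Z_a=\delta\,\partial_\delta U_a=U_a-\frac{2\delta}{\mathtt c}U_a^2,\qquad Y_a=\delta\,a\cdot\nabla U_a
\]
solve $-\Delta\psi=3U_a^2\psi$ and satisfy $|Z_a|+|Y_a|\lesssim U_a$. We set $Z=\sum_{a\in\Xi_1}Z_a$ and $Y=\sum_{a\in\Xi_1}Y_a$.

\begin{lemma}\label{inter}
Let $a,b\in\Xi$ be distinct, and let $h\in L^2(\R^4)$ be a fixed continuous radial function. Then:
\begin{itemize}
\item[(i)] $\|U_aU_b\|_2=\OO^*(\delta^{3/2})$;
\item[(ii)] $\int U_b^3Z_a=(32\pi^2+o(1))\,\delta^2|a-b|^{-2}$;
\item[(iii)] $\|hW\|_{4/3}\lesssim k\delta$, and each of the integrals $\int hW^2$ and $\int hWZ$ is equal to $16\pi^2k^3\delta^2\big(d\,h(\rho)+o(1)\big)$.
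\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\min\{U_a,U_b\}\lesssim k^2\delta$ everywhere, so $U_aU_b\lesssim(k^2\delta)^{3/4}(U_a^{5/4}+U_b^{5/4})$. Now apply \eqref{norms} with $p=5/2$.

(ii) On the ball $|x-b|<\sqrt\delta$ we have $Z_a=(\mathtt c+o(1))\delta|a-b|^{-2}$, and the integral of $U_b^3$ over this ball is $(4\pi^2\mathtt c+o(1))\delta$. The exterior contributes at most $\|U_aU_b\|_2\|U_b\|^2_{L^4(|x-b|>\sqrt\delta)}=\OO^*(\delta^{5/2})$.

(iii) For $|x|\le2r_0$ we use that $h$ is bounded and $U_a\le\mathtt c\delta|x-a|^{-2}$. For $|x|>2r_0$ we use that $h\in L^2$ and $U_a\lesssim\delta|x|^{-2}$. Together with \eqref{norms}, this gives
\[
\|hU_a\|_{4/3}\lesssim\delta,\qquad \int|h|U_aU_b\lesssim\delta^2\ln k,\qquad \int|h|U_a(U_a-Z_a)\lesssim\delta\int|h|U_a^3\lesssim\delta^2 .
\]
For each fixed $r>0$ we have $\int_{|x-a|<r}U_a^2=16\pi^2\delta^2(|\ln\delta|+\OO(1))$ and $\int_{|x-a|>r}|h|U_a^2=\OO(\delta^2)$. By the continuity of $h$,
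\[
\int hU_a^2=16\pi^2\delta^2|\ln\delta|\,\big(h(\rho)+o(1)\big).
\]
It remains to sum over $\Xi_1$ and to recall that $|\ln\delta|=dk^2$.
\end{proof}

By a \emph{product of $j$ bubbles} we mean $U_{a_1}\cdots U_{a_j}$, where any factor $U_a$ may be replaced by $Z_a$ or $Y_a$. It is \emph{mixed} if the centres are not all equal. Lemma \ref{inter}(i) and H\"older's inequality show that
\begin{equation}\label{mixed}
\text{a mixed product of $j\in\{2,3,4\}$ bubbles is $\OO^*(\delta^{3/2})$ in $L^{4/j}$.}
\end{equation}
The same bound holds for a sum of polynomially many (in $k$) such products. In particular $\int W^4=k\int U^4+o(1)$, so
\begin{equation}\label{W4}
\|Z\|_4\le\|W\|_4\lesssim k^{1/4}.
\end{equation}

\subsection{The size of $\mathcal E$ and $\mathcal N$}

\begin{proposition}\label{error}
We have $\|\mathcal E\|_{4/3}\lesssim k\delta$. If $\|\phi\|,\|\psi\|\le1$, then
\[
\|\mathcal N(\phi)-\mathcal N(\psi)\|_{4/3}\lesssim\big(\delta+k^{1/4}(\|\phi\|+\|\psi\|)\big)\|\phi-\psi\| .
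\]
\end{proposition}

\begin{proof}
The function $\mathcal E+VW$ is a sum of mixed products of three bubbles, so the first bound follows from \eqref{mixed} and Lemma \ref{inter}(iii). The linear part of $\mathcal N(\phi)$ is
\[
\Big(3W^2+\beta\sum_{q=2}^mW_q^2-Q\Big)\phi+2\beta\sum_{q=2}^mWW_q\,\phi_q ,
\]
and its coefficients are $\OO^*(\delta^{3/2})$ in $L^2$ by \eqref{mixed}. The other terms are finitely many multiples of products $W_p\phi_q\phi_s$ and $\phi_p\phi_q\phi_s$. These are estimated by H\"older's inequality and \eqref{W4}.
\end{proof}

\subsection{The linear problem}

For $0\le w\in L^2$, the operator $\psi\mapsto(-\Delta)^{-1}(w\psi)$ is self-adjoint and non-negative on $H$, with norm $\OO(\|w\|_2)$. We call it $K_a$ when $w=U_a^2$, $a\in\Xi$, and $K_0$ when $w=V$.

By translation and scaling, each $K_a$ with $a\in\Xi$ is unitarily equivalent to $(-\Delta)^{-1}U^2$. This operator is compact, and stereographic projection identifies its eigenfunctions with the spherical harmonics on $\mathbb S^4$ (see \cite{BE}). Its eigenvalues are the numbers $1/\lambda$, $\lambda\in\Lambda$. In particular $\|K_a\|=1$, and
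\[
\ker(I-3K_a)=\operatorname{span}\{Z_a,\partial_1U_a,\dots,\partial_4U_a\}.
\]
Let $P_a$ be the orthogonal projection onto this kernel, and let $P=\sum_{a\in\Xi_1}P_a$.

\begin{lemma}\label{orth}
If $a,b\in\Xi\cup\{0\}$ are distinct, then $\|K_aK_b\|\lesssim k\delta$. Moreover $T=\sum_{a\in\Xi}K_a$ satisfies $\|T\|\le1+o(1)$.
\end{lemma}

\begin{proof}
Taking adjoints if necessary, we may assume that $a\in\Xi$. Let $r=r_0/k$. The weight $w$ of $K_b$ is bounded in $L^2$ and in $L^\infty(B(a,2r))$, uniformly in $k$. Let $\|\psi\|=1$ and $\varphi=K_b\psi=(4\pi^2|x|^2)^{-1}*(w\psi)$. Splitting the convolution at distance $r$, we get on $B(a,r)$
\[
|\varphi|\lesssim\|\psi\|_4\big\||y|^{-2}\big\|_{L^{4/3}(|y|<r)}+\|w\psi\|_{4/3}\big\||y|^{-2}\big\|_{L^4(|y|>r)}\lesssim r+\frac1r\lesssim k .
\]
Therefore, by \eqref{norms},
\[
\|K_a\varphi\|\lesssim\|U_a^2\varphi\|_{4/3}\lesssim k\|U_a\|_{8/3}^2+\|U_a\|_{L^4(|x-a|>r)}^2\|\varphi\|_4\lesssim k\delta .
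\]
Finally, $0\le K_a^2\le K_a$ for $a\in\Xi$. Hence $T^2\le T+\OO(k^3\delta)$, and so $\|T\|^2\le\|T\|+o(1)$.
\end{proof}

\begin{proposition}\label{linear}
The operator $L=(-\Delta)^{-1}\mathcal L+P$ is invertible on $H$, and $\|L^{-1}\|\lesssim1$.
\end{proposition}

\begin{proof}
With sums taken over $\Xi\cup\{0\}$, we have $L=I-\sum A_a$, where
\[
A_0=-K_0,\qquad A_a=3K_a-P_a\ \ (a\in\Xi_1),\qquad A_a=\beta K_a\ \ (a\in\Xi\setminus\Xi_1).
\]
Thus $A_a=\alpha_a(K_a)$, where $\alpha_a(t)$ equals $-t$, $3t\,\mathbf 1_{\{t\ne1/3\}}$ and $\beta t$, respectively. On the spectrum of $K_a$ we have
\[
|\alpha_a(t)|\le Ct,\qquad |1-\alpha_a(t)|\ge1/C .
\]
This is the only place where $\beta\notin\Lambda$ is used.

Put $R_a=(I-A_a)^{-1}-I$. By the spectral theorem, both $A_a$ and $R_a$ are the product of $K_a$ and a uniformly bounded self-adjoint operator commuting with $K_a$. In particular $-C'K_a\le R_a\le C'K_a$. Lemma \ref{orth} now gives
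\[
\Big\|\sum R_a\Big\|\le C'\|K_0+T\|\lesssim1,\qquad \|A_aR_b\|\lesssim\|K_aK_b\|\lesssim k\delta\quad(a\ne b).
\]
Since $R_a-A_a-A_aR_a=0$, we obtain
\[
L\Big(I+\sum R_a\Big)=I-\sum_{a\ne b}A_aR_b=I+\OO(k^3\delta).
\]
So $L$ has a uniformly bounded right inverse. Being self-adjoint and surjective, $L$ is also injective.
\end{proof}

\subsection{The non-linear problem}

\begin{proposition}\label{fixed}
There are $\phi\in X$ and $\mathfrak c_0,\mathfrak c_1\in\R$, depending continuously on $(d,\rho)\in\Omega$, such that $u=W+\phi$ solves
\begin{equation}\label{proj}
-\Delta u+Vu-f(u)=g:=3\sum_{a\in\Xi_1}U_a^2(\mathfrak c_0Z_a+\mathfrak c_1Y_a),
\end{equation}
and
\begin{equation}\label{phi}
\|\phi\|\lesssim k\delta,\qquad \|\mathcal N(\phi)\|_{4/3}\lesssim k^{9/4}\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
The operator $L$ commutes with the action of $G$. By Propositions \ref{error} and \ref{linear}, the map
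\[
\phi\mapsto L^{-1}(-\Delta)^{-1}\big(\mathcal E+\mathcal N(\phi)\big)
\]
sends the ball $\{\phi\in X:\|\phi\|\le1/k\}$ into itself and is $\frac12$-Lipschitz there. It depends continuously on $(d,\rho)$, and therefore so does its fixed point $\phi$. The same two propositions give \eqref{phi}.

By \eqref{len}, the left-hand side of \eqref{proj} equals $\Delta P\phi$. The maps $z\mapsto\bar z$ and $(z_1,z_2)\mapsto(z_2,z_1)$ fix $a=\xi_1^1$, so they leave $P_a\phi$ invariant. Their common fixed set is the line $\R a$, so $P_a\phi=-\mathfrak c_0Z_a-\mathfrak c_1Y_a$ for some $\mathfrak c_0,\mathfrak c_1$. By rotation invariance, this formula holds with the same coefficients for all $a\in\Xi_1$. This proves \eqref{proj}.
\end{proof}

\subsection{The reduced problem}

Fix a smooth radial function $\eta$ which equals $1$ for $|x|\le2r_0$ and vanishes for $|x|\ge3r_0$. Let $Du=x\cdot\nabla u+u$. With $u$ and $g$ as in \eqref{proj}, we define two continuous functions of $(d,\rho)$:
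\[
F_0=\int gZ,\qquad F_1=\int g\,\eta\,Du .
\]

\begin{proposition}\label{zero}
If $F_0=F_1=0$, then $\mathfrak c_0=\mathfrak c_1=0$.
\end{proposition}

\begin{proof}
Let $|\mathfrak c|=|\mathfrak c_0|+|\mathfrak c_1|$. We have $\langle Z_a,Y_a\rangle=0$ by parity, while $\|Z_a\|$ and $\|Y_a\|/\rho$ are positive absolute constants. By \eqref{mixed},
\[
\int gZ=k\|Z_a\|^2\mathfrak c_0+\OO^*(\delta)|\mathfrak c|,\qquad \int gY=k\|Y_a\|^2\mathfrak c_1+\OO^*(\delta)|\mathfrak c| .
\]
Since $\delta DU_a=Y_a-\delta Z_a$, we can write
\[
\delta\eta Du-Y=\big[(\eta-1)Y-\delta\eta Z\big]+\delta\eta D\phi .
\]
The bracket is $\OO^*(\delta)$ in $L^4$, and the last term is $\OO^*(\delta^2)$ in $L^2$. By \eqref{norms}, $\|g\|_{4/3}\lesssim k|\mathfrak c|$ and $\|g\|_2\lesssim k|\mathfrak c|/\delta$. Hence $\delta F_1=\int gY+\OO^*(\delta)|\mathfrak c|$. If $F_0=F_1=0$, it follows that $|\mathfrak c|=\OO^*(\delta)|\mathfrak c|$, so $|\mathfrak c|=0$.
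\end{proof}

\begin{proposition}\label{F0}
$\displaystyle F_0=16\pi^2k^3\delta^2\Big(dV(\rho)-\frac1{6\rho^2}+o(1)\Big)$.
\end{proposition}

\begin{proof}
By \eqref{len},
\[
F_0=\int\phi\,\mathcal LZ-\int\mathcal N(\phi)Z+\int VWZ-\int\Big(f(W)-\sum_{a\in\Xi_1}U_a^3\Big)Z .
\]
The function $\mathcal LZ-VZ$ is a sum of mixed products of three bubbles, so $\|\mathcal LZ\|_{4/3}\lesssim k\delta$. By \eqref{phi} and \eqref{W4}, the first two integrals are $\OO(k^2\delta^2)$ and $\OO(k^{5/2}\delta^2)$. The third is given by Lemma \ref{inter}(iii).

Expand the last integrand into products of four bubbles. If no centre occurs more than twice, the product splits into two mixed pairs, and its integral is $\OO^*(\delta^3)$ by Lemma \ref{inter}(i). This covers all the terms containing $\beta$. What remains are the terms $3U_a^2Z_aU_b$ with distinct $a,b\in\Xi_1$, and
\[
\int3U_a^2Z_aU_b=\langle Z_a,U_b\rangle=\int U_b^3Z_a .
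\]
By Lemma \ref{inter}(ii) and \eqref{sum}, their sum is $(32\pi^2+o(1))\,k^3\delta^2/(12\rho^2)$.
\end{proof}

\begin{proposition}\label{F1}
$\displaystyle F_1=-16\pi^2k^3\delta^2\Big(\frac d{2\rho}\,\big(\rho^2V(\rho)\big)'+o(1)\Big)$.
\end{proposition}

\begin{proof}
By \eqref{proj}, $|\Delta u|\le w(1+|u|)$ for some $w\in L^2_{loc}$. The Brezis--Kato theorem \cite{BK} then gives $u\in W^{2,p}_{loc}$ for all $p<\infty$, so we may test \eqref{proj} with $\eta Du$. In $\R^4$ we have the identities
\begin{align*}
\nabla u\cdot\nabla Du&=\tfrac12\dv(x|\nabla u|^2),\\
Vu\,Du&=\tfrac12\dv(xVu^2)-(V+\tfrac12x\cdot\nabla V)u^2,\\
u^3Du&=\tfrac14\dv(xu^4),\\
u_q^2u\,Du+u^2u_q\,Du_q&=\tfrac12\dv(xu^2u_q^2).
\end{align*}
Both $\eta$ and $D$ are invariant under $\mathscr S$, so a change of variables gives
\[
\int\eta\,u^2u_qDu_q=\int\eta\,u_{m+2-q}^2\,u\,Du .
\]
Summing over $q=2,\dots,m$, we find $\int\eta f(u)Du=\frac14\int\eta\dv\big(x\,uf(u)\big)$. With $h=\eta\,(V+\frac12x\cdot\nabla V)$, it follows that
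\[
F_1=-\int hu^2+\int(\nabla\eta\cdot\nabla u)Du-\int(x\cdot\nabla\eta)\Big(\frac{|\nabla u|^2+Vu^2}2-\frac{uf(u)}4\Big).
\]
On the annulus $2r_0\le|x|\le3r_0$ we have $W+|\nabla W|\lesssim k\delta$. By \eqref{phi}, the last two integrals are therefore $\OO(k^2\delta^2)$. Moreover,
\[
\Big|\int hu^2-\int hW^2\Big|\lesssim\|hW\|_{4/3}\|\phi\|+\|h\|_2\|\phi\|^2\lesssim k^2\delta^2 .
\]
Since $h(\rho)=(\rho^2V(\rho))'/(2\rho)$, the claim follows from Lemma \ref{inter}(iii).
\end{proof}

\subsection{Proof of Theorem \ref{main}: conclusion}

By Propositions \ref{F0} and \ref{F1}, the continuous map $(16\pi^2k^3\delta^2)^{-1}(F_0,-F_1)$ converges uniformly on $\Omega$ to
\[
(d,\rho)\longmapsto\Big(dV(\rho)-\frac1{6\rho^2},\ \frac d{2\rho}\big(\rho^2V(\rho)\big)'\Big).
\]
By \eqref{d01}, the first component of the limit is negative on the side $d=d_0$ and positive on the side $d=d_1$. The second has opposite signs on the sides $\rho=r_0\pm\vartheta$. For $k$ large, the Poincar\'e--Miranda theorem gives a point $(d_k,\rho_k)\in\Omega$ where $F_0=F_1=0$. The limit map vanishes only at $\big(1/(6r_0^2V(r_0)),r_0\big)$, so $(d_k,\rho_k)$ converges to this point.

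By Proposition \ref{zero}, $u=W+\phi$ solves \eqref{nlo}. Hence $(u_1,\dots,u_m)$ solves \eqref{sys}, and $\|u_q-W_q\|=\|\phi\|\lesssim k\delta$. Since $\|W_1-W_2\|_4\not\to0$, we have $u_1\ne u_2$, so $u$ is not radial. \qed

\begin{remark}\label{pointwise}
The approximation also holds pointwise. With $s=\delta+\operatorname{dist}(x,\Xi)$, we have
\[
|\phi(x)|\lesssim k\delta/s .
\]
In particular $|u_q-W_q|\lesssim k$, whereas the peaks have height of order $1/\delta$.

To see this, let $B=B(x,s/2)$. We use the following standard consequence of Moser iteration \cite[Chapter 4]{HL}. If $0\le\omega\in H^1(B)$ satisfies $-\Delta\omega\le C(s^{-2}+\omega^2)\omega+M$ and $\|\omega\|_{L^4(B)}$ is small enough, then $\omega(x)\lesssim s^{-1}\|\omega\|_{L^4(B)}+s^2M$.

At each point of $B$, all the bubbles are $\OO(\delta/s^2)$ and all but one are $\OO(k^2\delta)$. If $s\le1$, this gives $W_q\lesssim1/s$ and $|\mathcal E_q|\lesssim k\delta/s^3$ on $B$. By Kato's inequality and $V\ge0$, the estimate applies to $\omega=\sum_q|\phi_q|$ with $M\lesssim k\delta/s^3$. If $s>1$, then $W_q\lesssim k\delta/s^2$ on $B$, and it applies to $\omega=\sum_q|u_q|$ with $M=0$. In both cases $\|\omega\|_{L^4(B)}\lesssim k\delta$.
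\end{remark}

\section{Proof of Proposition \ref{beta}}

(i) By \eqref{mixed}, \eqref{W4} and \eqref{phi}, we have $u_q^2=\sum_{a\in\Xi_q}U_a^2+o(1)$ in $L^2$. Let $\beta<1$ and test \eqref{nlo} with $u^-=\max\{-u,0\}\le|\phi|$. Since $\|T\|\le1+o(1)$ by Lemma \ref{orth},
\[
\|u^-\|^2\le\int\Big(\phi^2+\beta\sum_{q=2}^mu_q^2\Big)(u^-)^2\le\big(\max\{\beta,0\}+o(1)\big)\|u^-\|^2 .
\]
So $u^-=0$, and $u>0$ by the strong maximum principle.

Let $\beta>1$. If $u$ does not change sign, then $u>0$. Testing \eqref{nlo} with $\psi^2/u$ gives
\[
\beta\int u_2^2\psi^2\le\|\psi\|^2+\int V\psi^2
\]
for $\psi\in C_c^\infty(\R^4)$, and hence for all $\psi\in H$. For $\psi=U_b$ with $b\in\Xi_2$ this yields $\beta\int U^4\le\int U^4+o(1)$, a contradiction.

(ii) Suppose that such solutions exist. Here $u_q$ simply denotes the $q$-th component, with no symmetry assumed. Enlarging $[d_0,d_1]$, we may use \eqref{mixed}. Let $w=\sum_qu_q^2\in L^2$, and give $H$ the equivalent scalar product $\langle\varphi,\psi\rangle_V=\langle\varphi,\psi\rangle+\int V\varphi\psi$.

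For $k$ large, $u_1$ and $u_2$ are linearly independent. Every $u_q$ solves
\[
-\Delta\psi+V\psi=\lambda w\psi
\]
with $\lambda=1$. The first eigenvalue $\lambda_1$ of this problem is simple and has a positive eigenfunction $\psi$, which we normalize by $\langle\psi,\psi\rangle_V=1$. Hence $\lambda_1<1$ and $\langle\psi,u_q\rangle_V=0$ for all $q$. Setting $\overline U=\max_{a\in\Xi}U_a$, we get
\[
\int\overline U^3\psi\le\sum_{a\in\Xi}\int U_a^3\psi\le\sum_q\langle\psi,W_q\rangle_V=\sum_q\langle\psi,W_q-u_q\rangle_V\to0 .
\]
On the other hand, $\sum_qW_q^2\le\overline U^2+2\sum_{a\ne b}U_aU_b$. By \eqref{mixed}, $w$ is therefore bounded by $2\overline U^2$ plus a function which tends to $0$ in $L^2$. H\"older's inequality gives
\[
1<\frac1{\lambda_1}=\int w\psi^2\le2\Big(\int\overline U^3\psi\Big)^{2/3}\Big(\int\psi^4\Big)^{1/3}+o(1)\to0,
\]
which is absurd. \qed

\begin{thebibliography}{99}

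\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{CMP} H. Chen, M. Medina, A. Pistoia, \emph{Segregated solutions for a critical elliptic system with a small interspecies repulsive force}, J. Funct. Anal. (2023); arXiv:2203.10990.

\bibitem{ChP} H. Chen, A. Pistoia, \emph{Segregated solutions for nonlinear Schr\"odinger systems with a large number of components}, arXiv:2212.13829.

\bibitem{CPV} H. Chen, A. Pistoia, G. Vaira, \emph{Segregated solutions for some non-linear Schr\"odinger systems with critical growth}, Discrete Contin. Dyn. Syst. (2023); arXiv:2206.09637. Statement numbers refer to the preprint.

\bibitem{CWY} W. Chen, J. Wei, S. Yan, \emph{Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth}, J. Differential Equations 252 (2012), 2425--2447.

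\bibitem{CP} M. Clapp, A. Pistoia, \emph{Existence and phase separation of entire solutions to a pure critical competitive elliptic system}, Calc. Var. Partial Differential Equations 57 (2018), Paper 23.

\bibitem{HL} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, American Mathematical Society, 2011.

\bibitem{KS} M. Klaus, B. Simon, \emph{Binding of Schr\"odinger particles through conspiracy of potential wells}, Ann. Inst. H. Poincar\'e Sect. A 30 (1979), 83--87.

\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018), 2606--2633.

\bibitem{PW} S. Peng, Z.-Q. Wang, \emph{Segregated and synchronized vector solutions for nonlinear Schr\"odinger systems}, Arch. Ration. Mech. Anal. 208 (2013), 305--339.

\bibitem{PT} A. Pistoia, H. Tavares, \emph{Spiked solutions for Schr\"odinger systems with Sobolev critical exponent: the cases of competitive and weakly cooperative interactions}, J. Fixed Point Theory Appl. 19 (2017), 407--446.

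\bibitem{PV} A. Pistoia, G. Vaira, \emph{Segregated solutions for nonlinear Schr\"odinger systems with weak interspecies forces}, Comm. Partial Differential Equations 47 (2022), 2146--2179.

\bibitem{VW} J. V\'etois, S. Wang, \emph{Infinitely many solutions for cubic nonlinear Schr\"odinger equations in dimension four}, Adv. Nonlinear Anal. 8 (2019), 715--724.

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. 258 (2010), 3048--3081.

\end{thebibliography}

\end{document}
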